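\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[FIRST-ORDER SYSTEMS: RAYS AND RESOLVENTS]
{LIMITING ABSORPTION FOR FIRST-ORDER SYSTEMS: FROM RAYS TO RESOLVENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35P25; Secondary 35Q41, 35Q61, 47A10}
\keywords{Limiting absorption principle, strongly propagative systems, isotropic systems, Dirac operator, Maxwell equations, thresholds, spacetime estimates}

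\begin{abstract}
Consider the operator
$$L_0=\sum_{j=1}^nM_jD_j+M_0,\qquad x\in\RR^n,\quad n\geq2,$$
with constant Hermitian coefficients. We give a short proof of the Limiting Absorption Principle of Ben-Artzi and Umeda. On each ray in frequency space, the singular part of the resolvent symbol is a sum of simple poles, and a simple pole has a bounded Fourier transform. This yields:
\begin{itemize}
\item The principle for homogeneous strongly propagative systems, for all weighted data. Off the kernel it holds uniformly on the real line, threshold included.
\item The principle for the Dirac and Maxwell operators up to the thresholds, and the global spacetime estimates.
\item The principle for isotropic systems. Here the finite limits of the eigenvalues at infinite frequency must be added to the exceptional set, and we show that the principle fails at each of them.
\end{itemize}
\end{abstract}
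\maketitle

\section{\textbf{INTRODUCTION}}

Light and elastic waves in a crystal, as well as the relativistic electron, evolve by equations $iu_t=L_0u$, where
\begin{equation}\label{L0}
L_0=\sum_{j=1}^nM_jD_j+M_0,\qquad D_j=\frac1i\frac{\partial}{\partial x_j},\quad x\in\RR^n,\quad n\geq2,
\end{equation}
and $M_0,\dots,M_n$ are constant Hermitian $K\times K$ matrices. The Limiting Absorption Principle (LAP) says that the resolvent $R_0(z)=(L_0-z)^{-1}$, acting between weighted spaces, has H\"older continuous boundary values on the real axis.

Ben-Artzi and Umeda \cite{BU} treat the LAP for homogeneous strongly propagative systems and for isotropic systems. They differentiate the spectral family and estimate traces on the slowness surfaces. The sheets of these surfaces may cross, and for the first class their theorem is restricted to a subspace of data determined by the crossing set.

We give a proof in which the surfaces do not appear. Our aims are:
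\begin{itemize}
\item To estimate a Fourier multiplier having one simple pole on each ray (Section~\ref{secbasic}).
\item To deduce the LAP for the Dirac and Maxwell operators up to the thresholds (Section~\ref{secDM}).
\item To deduce the LAP for strongly propagative and for isotropic systems (Section~\ref{secgeneral}).
\item To recover from these the LAP for the perturbed Dirac operator (Section~\ref{secpert}) and the spacetime estimates (Section~\ref{secspacetime}).
\end{itemize}

The main result is Theorem~\ref{thmhom}. Its whole proof consists of Lemma~\ref{lemT}, Proposition~\ref{proppole} and one partial fraction formula. Write $\xi=r\omega$ with $|\omega|=1$. The Fourier transform in $r$ of $(r-\zeta)^{-1}$ is a truncated exponential, and it stays bounded as $\zeta$ approaches the real axis. So it suffices that the data be integrable in the variable dual to $r$, and this is what the lemma gives. Nothing is differentiated in $\omega$, so crossings play no role. The resolvent is estimated directly, with no trace theorem, coarea formula, interpolation, Privalov theorem or commutator inequality.

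One statement of \cite{BU} needs a correction. The isotropic LAP \cite[Theorem 5.24]{BU} is false at finite limits of the eigenvalues as $|\xi|\to\infty$ (Proposition~\ref{propfail} and Remark~\ref{remexample}). We prove it at all the other points where it is asserted. We do not revisit the application in \cite{BU} to counting eigenvalues of the perturbed Dirac operator.

We turn to earlier work. For uniformly propagative systems the LAP goes back to Schulenberger and Wilcox \cite{SW}, and for crystal optics see Tamura \cite{Tamura}. For strongly propagative systems, away from the threshold, it is due to Weder. He gave one proof by Mourre's commutator method \cite{W1} and another by trace maps in polar coordinates \cite{W2}. We rely on the account of these proofs in \cite[Remark 5.14]{BU}, where the second is disputed. Theorem~\ref{thmhom} confirms Weder's conclusion that the data need not be restricted. For the Dirac operator the LAP is due to Yamada \cite{Y}. Global versions were obtained by commutator methods in \cite{IM} for positive mass and in \cite{Carey} for zero mass.

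The tools we use are classical. The transform $T$ below is a one-sided form of the translation representation of Lax and Phillips \cite{LP}, who applied it to symmetric hyperbolic systems. Polar coordinates are also the starting point of \cite{W2}. Reducing a resolvent bound to one dimension is an idea of Agmon \cite{A}, and the dyadic decomposition is that of Agmon and H\"ormander \cite{AH}. The Hilbert--Schmidt bound at the Dirac thresholds is as in Jensen and Kato \cite{JK}, and the argument of Section~\ref{secspacetime} is Kato's \cite{K66}. Our contribution is to combine the translation representation with partial fractions along rays.

\section{\textbf{THE OPERATORS--DIRAC AND MAXWELL SYSTEMS}}

We use the unitary Fourier transform $\widehat f(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}f(x)\,dx$. The operator $L_0$ is self-adjoint in $\Lcal^2=L^2(\RR^n,\CC^K)$ as the maximal multiplier with symbol
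$$M(\xi)=\sum_{j=1}^nM_j\xi_j+M_0 .$$
Let $\Pcal$ be the orthogonal projection onto $\ker L_0$, and let $\Pcal^\perp=I-\Pcal$.

\begin{defn}
The operator $L_0$ is \emph{homogeneous} if $M_0=0$. A homogeneous $L_0$ is \emph{strongly propagative} if $M(\xi)$ has the same positive rank for all $\xi\neq0$. The operator $L_0$, homogeneous or not, is \emph{isotropic} if the eigenvalues of $M(\xi)$, with their multiplicities, depend only on $|\xi|$.
\end{defn}

\subsection{\textbf{EXAMPLE: THE DIRAC OPERATOR}}
Here $n=3$, $K=4$ and $H_m=\alpha\cdot D+m\beta$ with $m\geq0$. The Hermitian matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ anticommute and have square $I$, so that
\begin{equation}\label{square}
(\alpha\cdot\xi+m\beta)^2=(|\xi|^2+m^2)I .
\end{equation}

\subsection{\textbf{EXAMPLE: THE MAXWELL OPERATOR}}
Here $n=3$, $K=6$ and
$$L_{\rm max}=\begin{pmatrix}0&-D\times\\ D\times&0\end{pmatrix}.$$
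For $\xi\ne0$ the symbol has the double eigenvalues $|\xi|$, $0$, $-|\xi|$. Hence $L_{\rm max}$ is strongly propagative.

\section{\textbf{WEIGHTED SPACES and THE BASIC ESTIMATE}}\label{secbasic}

Put $\jb x=(1+|x|^2)^{1/2}$. The space $\Lcal^{2,s}$ has the norm $\|f\|_s=\|\jb x^sf\|_{L^2}$. The space $\Hcal^{1,s}$ consists of those $f\in\Lcal^{2,s}$ with all $D_jf\in\Lcal^{2,s}$. The space $\Hcal^{-1,s}$, dual to $\Hcal^{1,-s}$, consists of the sums $f_0+\sum_j D_jf_j$ with $f_j\in\Lcal^{2,s}$, and carries the quotient norm. We write $\|\cdot\|_{s\to-s}$ for the norm of $B(\Lcal^{2,s},\Lcal^{2,-s})$, and $\CC^\pm=\{\pm\im z>0\}$. Limits of operators are always taken in the operator norm.

For $p\in\RR$ and $\omega\in\Sph$ define
\begin{equation}\label{defT}
Tf(p,\omega)=(2\pi)^{-\frac12}\int_0^\infty e^{ipr}\,r^{\frac{n-1}2}\,\widehat f(r\omega)\,dr .
\end{equation}
By Plancherel's theorem in $\RR^n$ and in $\RR$, this defines an isometry of $\Lcal^2$ into $L^2(\RR\times\Sph,\CC^K)$. It nearly preserves weights.

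\begin{lem}\label{lemT}
If $0\leq\sigma<s\leq1$, then $\|\jb p^\sigma Tf\|_{L^2}\leq C\|f\|_s$.
\end{lem}

\begin{proof}
Suppose first that $f$ vanishes for $|x|>\rho$, where $\rho\geq1$. Insert a factor $e^{-\eps r}$ in \eqref{defT}. By Fubini's theorem the result is
$$(2\pi)^{-\frac{n+1}2}\,\Gamma\big(\tfrac{n+1}2\big)\int\big(\eps-i(p-x\cdot\omega)\big)^{-\frac{n+1}2}f(x)\,dx ,$$
and it tends to $Tf$ in $L^2$ as $\eps\downarrow0$. Hence, for almost all $(p,\omega)$ with $|p|>2\rho$,
$$|Tf(p,\omega)|\leq C|p|^{-\frac{n+1}2}\|f\|_{L^1}\leq C|p|^{-\frac{n+1}2}\rho^{\frac n2}\|f\|_0 .$$
Use this for $|p|>2\rho$ and the isometry for $|p|\leq2\rho$. Since $2\sigma<n$,
$$\|\jb p^\sigma Tf\|_{L^2}^2\leq C\Big(\rho^{2\sigma}+\rho^n\int_{2\rho}^\infty p^{2\sigma-n-1}dp\Big)\|f\|_0^2\leq C\rho^{2\sigma}\|f\|_0^2 .$$
A general $f$ is the sum of its restrictions $f_\nu$ to the shells $2^\nu\leq\jb x<2^{\nu+1}$, $\nu\geq0$, and $\|f_\nu\|_0\leq2^{-\nu s}\|f\|_s$. So $\|\jb p^\sigma Tf\|_{L^2}\leq C\sum_\nu2^{\nu(\sigma-s)}\|f\|_s$.
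\end{proof}

Let $B(\omega)$ be a bounded measurable matrix function on $\Sph$, and let $\zeta(\omega)$ be a measurable complex function with $\inf|\im\zeta|>0$. We denote by $\Pi(B,\zeta)$ the Fourier multiplier with symbol
$$\frac{B(\omega)}{r-\zeta(\omega)},\qquad\xi=r\omega,\quad r>0,$$
and call it a \emph{simple pole}.

\begin{prop}\label{proppole}
Let $s>\frac12$ and $0<\gamma<\min(s,1)-\frac12$. There is a constant $C=C(n,s,\gamma)$ such that
\begin{align}
\|\Pi(B,\zeta)\|_{s\to-s}&\leq C\|B\|_\infty,\label{bound}\\
\|\Pi(B,\zeta_1)-\Pi(B,\zeta_2)\|_{s\to-s}&\leq C\|B\|_\infty\|\zeta_1-\zeta_2\|_\infty^\gamma,\label{holder}
\end{align}
provided, in \eqref{holder}, that $\im\zeta_1(\omega)$ and $\im\zeta_2(\omega)$ have the same sign for each $\omega$.
\end{prop}

\begin{proof}
Put $N_f(\omega)=\int\jb p^\gamma|Tf(p,\omega)|\,dp$. The Cauchy--Schwarz inequality and Lemma~\ref{lemT}, with $\gamma+\frac12<\sigma<\min(s,1)$, give $\|N_f\|_{L^2(\Sph)}\leq C\|f\|_s$.

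For $\pm\im\zeta>0$ we have
$$\frac1{r-\zeta}=\int_\RR e^{-ipr}h_\zeta(p)\,dp,\qquad h_\zeta(p)=\pm i\,e^{i\zeta p}\,\mathbf 1_{\{\pm p>0\}} .$$
Thus $T$ turns a simple pole into a convolution in $p$, and for $f,g\in\Lcal^{2,s}$,
$$(\Pi(B,\zeta)f,g)=\int_{\Sph}\iint h_{\zeta(\omega)}(p-q)\,\big(B(\omega)Tf(q,\omega),Tg(p,\omega)\big)_{\CC^K}\,dq\,dp\,d\omega .$$
Now $|h_\zeta|\leq1$, and for $\zeta_1,\zeta_2$ in the same half-plane
$$|h_{\zeta_1}(p-q)-h_{\zeta_2}(p-q)|\leq\min\big(2,|\zeta_1-\zeta_2||p-q|\big)\leq2|\zeta_1-\zeta_2|^\gamma\jb p^\gamma\jb q^\gamma .$$
Both estimates follow, because $\int N_fN_g\,d\omega\leq C\|f\|_s\|g\|_s$.
\end{proof}

\begin{defn}
A family of operators $A(z)$, with $z$ in a subset $\Omega$ of $\CC^+$ or of $\CC^-$, is \emph{regular} in $\Omega$ if it is bounded and uniformly H\"older continuous in $B(\Lcal^{2,s},\Lcal^{2,-s})$ for every $s>\frac12$.
\end{defn}

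By completeness, a regular family extends to $\overline\Omega$ with the same bounds. Since $\Pi$ is linear in $B$, Proposition~\ref{proppole} shows that $\Pi(B_z,\zeta_z)$ is regular whenever $B_z$ is bounded, $B_z$ and $\zeta_z$ are H\"older continuous in $z$ uniformly in $\omega$, and the sign of $\im\zeta_z(\omega)$ does not depend on $z$.

Derivatives are covered by the identity
\begin{equation}\label{deriv}
\frac{\xi_jB}{r-\zeta}=\omega_jB+\frac{\omega_j\zeta B}{r-\zeta},
\end{equation}
whose right side is a bounded symbol plus a simple pole when $\zeta$ is bounded. Note that a multiplier $A$ commutes with $D_j$. So bounds for $A$ and all $D_jA$ in $B(\Lcal^{2,s},\Lcal^{2,-l})$ give bounds for $A$ in both
\begin{equation}\label{spaces}
B(\Lcal^{2,s},\Hcal^{1,-l})\qquad\text{and}\qquad B(\Hcal^{-1,s},\Lcal^{2,-l}).
\end{equation}

\section{\textbf{THE LAP for THE DIRAC and MAXWELL OPERATORS}}\label{secDM}

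In the two examples the poles are explicit. The general theorems of Section~\ref{secgeneral} do not depend on this section.

\subsection{\textbf{THE DIRAC OPERATOR}}
Let $R_m(z)=(H_m-z)^{-1}$. For $z\in\CC^\pm$ put $k=\pm\sqrt{z-m}\sqrt{z+m}$, with principal roots. Then $k^2=z^2-m^2$, $\im k>0$, and $k$ is H\"older continuous on bounded subsets of $\CC^\pm$. By \eqref{square}, the symbol of $R_m(z)$ is
\begin{equation}\label{diracpf}
\frac{r\,\alpha\cdot\omega+m\beta+z}{r^2-k^2}=\frac{B_+}{r-k}+\frac{B_-}{r+k},\qquad B_\pm=\frac12\Big(\alpha\cdot\omega\pm\frac{m\beta+z}k\Big).
\end{equation}

\begin{thm}\label{thmdirac}
Let $s,l>\frac12$. In both spaces \eqref{spaces}, $R_m(z)$ extends from $\CC^\pm$ to a locally H\"older continuous function on $\overline{\CC^\pm}\setminus\{m,-m\}$. In particular the limits $R_m^\pm(\mu)=\lim_{\eps\downarrow0}R_m(\mu\pm i\eps)$ exist for real $\mu\neq\pm m$.

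If $s+l>2$ or $m=0$, the same holds on all of $\overline{\CC^\pm}$, thresholds included, and $R_m(z)$ is bounded in $B(\Lcal^{2,s},\Lcal^{2,-l})$ uniformly in $z$.
\end{thm}

\begin{proof}
By \eqref{diracpf}, $R_m(z)$ is regular in bounded sets at a positive distance from $\pm m$. If $m=0$, then $B_\pm$ is independent of $z$ in each half-plane, so $R_m(z)$ is regular there. By \eqref{deriv}, $D_jR_m(z)$ involves only $B_++B_-=\alpha\cdot\omega$ and $kB_\pm$, so it is regular in every bounded set. For $|z|\geq2m$ the matrices $B_\pm$ are bounded, and \eqref{bound} gives a uniform bound for $R_m(z)$.

It remains to treat $R_m(z)$ for bounded $z$ when $s+l>2$. Write
$$R_m(z)=\Pi(\tfrac12\alpha\cdot\omega,k)+\Pi(\tfrac12\alpha\cdot\omega,-k)+(m\beta+z)(-\Delta-k^2)^{-1}.$$
The two poles are regular. The operator $(-\Delta-k^2)^{-1}$ has the kernel $e^{ik|x-y|}/(4\pi|x-y|)$. For $t\geq0$ and $0\leq\delta\leq1$ we have $|e^{ikt}|\leq1$ and $|e^{ik_1t}-e^{ik_2t}|\leq2t^\delta|k_1-k_2|^\delta$. Estimating Hilbert--Schmidt norms, we therefore only need
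$$\iint\jb x^{-2l}|x-y|^{2\delta-2}\jb y^{-2s}\,dx\,dy<\infty\quad\text{for all small }\delta\geq0 .$$
The region $\jb x\sim2^a$, $\jb y\sim2^b$, with $0\leq a\leq b$, contributes at most $C2^{(3-2l)a}2^{(1+2\delta-2s)b}$. These terms are summable if $s>\frac12+\delta$ and $s+l>2+\delta$. The case $a>b$ is symmetric.
\end{proof}

\begin{rem}
This contains Theorem 4.2 and Proposition 4.5 of \cite{BU}. The identity $(H_m-z)R_m(z)f=f$ passes to the boundary in the sense of distributions.
\end{rem}

\subsection{\textbf{THE MAXWELL OPERATOR}}
Let $P_\pm(\omega)$ be the eigenprojections of the symbol for the eigenvalues $\pm|\xi|$. Then
$$\Pcal^\perp(L_{\rm max}-z)^{-1}=\Pi(P_+,z)-\Pi(P_-,-z),$$
which is regular in all of $\CC^\pm$. This is the model for Theorem~\ref{thmhom}, where the full statement is given. That theorem contains the LAP of \cite[Theorem 4.10, Corollary 4.12, Theorem 4.14]{BU}. As in \cite[Remark 4.11]{BU}, continuity at $\mu=0$ refers to the complement of the kernel.

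\section{\textbf{STRONGLY PROPAGATIVE OR ISOTROPIC OPERATORS}}\label{secgeneral}

\subsection{\textbf{HOMOGENEOUS STRONGLY PROPAGATIVE OPERATORS}}

\begin{thm}\label{thmhom}
Let $L_0$ be homogeneous and strongly propagative. Let $s>\frac12$ and $0<\gamma<\min(s,1)-\frac12$. Then, for $z,z'$ both in $\CC^+$ or both in $\CC^-$,
\begin{equation}\label{main}
\|\Pcal^\perp R_0(z)\|_{s\to-s}\leq C,\qquad\|\Pcal^\perp R_0(z)-\Pcal^\perp R_0(z')\|_{s\to-s}\leq C|z-z'|^\gamma .
\end{equation}
Moreover:
\begin{enumerate}
\item The limits $\lim_{\eps\downarrow0}\Pcal^\perp R_0(\mu\pm i\eps)$ exist for every $\mu\in\RR$ and satisfy \eqref{main}. The extension to $\overline{\CC^\pm}$ is also locally H\"older continuous in both spaces \eqref{spaces}, for every $l>\frac12$.
\item The limits $R_0^\pm(\mu)=\lim_{\eps\downarrow0}R_0(\mu\pm i\eps)$ exist in $B(\Lcal^{2,s},\Lcal^{2,-s})$ for every real $\mu\neq0$. They are locally bounded and locally H\"older continuous.
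\end{enumerate}
\end{thm}

\begin{proof}
The ordered eigenvalues of $M(\omega)$, repeated by multiplicity, are continuous on $\Sph$. The rank is constant and $\Sph$ is connected, so each of them vanishes everywhere or nowhere. Call the nonvanishing ones $c_j(\omega)$. By compactness, $c_j$ and $1/c_j$ are bounded. Let $P_j(\omega)$ be the orthogonal projection onto the eigenspace of $c_j(\omega)$, divided by the dimension of that eigenspace. It has norm at most one. It is measurable, since the projection is the limit of $(I+N(M(\omega)-c_j(\omega))^2)^{-1}$ as $N\to\infty$.

Since $M(r\omega)=rM(\omega)$, the symbol of $\Pcal^\perp R_0(z)$ is $\sum_jP_j(\omega)/(rc_j(\omega)-z)$. In other words,
$$\Pcal^\perp R_0(z)=\sum_j\Pi\big(P_j/c_j,\;z/c_j\big).$$
Proposition~\ref{proppole} gives \eqref{main}, and with it the limits. By \eqref{deriv}, $D_j\Pcal^\perp R_0(z)$ is regular in bounded sets, which completes (1). Finally, (2) follows from $R_0(z)=\Pcal^\perp R_0(z)-z^{-1}\Pcal$.
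\end{proof}

\begin{rem}
Theorem 5.13 of \cite{BU} is part (2) restricted to a closed subspace $\Upsilon^s_Z\subseteq\Lcal^{2,s}$. This is the closure of the data whose Fourier transforms are test functions supported away from the origin and from the set $Z$ where eigenvalues cross. It can be a proper subspace. Let $\sigma_1,\sigma_2$ be Pauli matrices, $n=2$, and
$$M(\xi)=(\xi_1\sigma_1+2\xi_2\sigma_2)\oplus(2\xi_1\sigma_1+\xi_2\sigma_2).$$
The eigenvalues cross on the lines $\xi_1=\pm\xi_2$, and every $f\in\Upsilon^s_Z$ has $\widehat f=0$ on these lines in the sense of traces. So the restriction could not have been removed by way of the equality $\Upsilon^s_Z=\Lcal^{2,s}$ proposed in \cite[Conjecture 5.11]{BU}.
\end{rem}

\subsection{\textbf{ISOTROPIC OPERATORS}}
Now let $L_0$ be isotropic, with $M_0$ arbitrary. The characteristic polynomial of $M(r\omega)$ is independent of $\omega$ for $r>0$, hence for all $r\in\CC$. We use Rellich's theorem \cite[Section II.6]{Kato}: the eigenvalues of a Hermitian matrix that depends analytically on $r\in\RR$ can be labelled so as to be real analytic on $\RR$. Let $\lambda_1,\dots,\lambda_q$ be the distinct functions obtained in this way. Define
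$$\Lambda_0=\{\lambda_j(r):\ r\geq0,\ \lambda_j'(r)=0,\ 1\leq j\leq q\},$$
let $\Lambda_\infty$ be the set of finite limits $\lim_{r\to+\infty}\lambda_j(r)$, and put $\Lambda=\Lambda_0\cup\Lambda_\infty$.

\begin{claim}\label{claimfinite}
Each $\lambda_j$ is constant or has finitely many critical points. In particular it has a limit in $[-\infty,\infty]$ as $r\to+\infty$, and $\Lambda$ is finite.
\end{claim}

\begin{proof}
Some irreducible factor $F$ of the characteristic polynomial satisfies $F(r,\lambda_j(r))\equiv0$. If $\lambda_j$ is not constant, then $\partial_rF\not\equiv0$, so $F$ and $\partial_rF$ are coprime. They have finitely many common zeros by B\'ezout's theorem, and each critical point of $\lambda_j$ gives such a zero.
\end{proof}

For real $r$ outside a discrete set the values $\lambda_j(r)$ are distinct, and the orthogonal eigenprojections of $M(r\omega)$ are
\begin{equation}\label{lagrange}
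P_j(r,\omega)=\prod_{i\neq j}\frac{M(r\omega)-\lambda_i(r)}{\lambda_j(r)-\lambda_i(r)} .
\end{equation}

\begin{claim}\label{claimproj}
On every sufficiently small closed complex disc $\Delta$ centered at a given real point, $P_j(r,\omega)$ is holomorphic in $r$ and bounded uniformly in $\omega$.
\end{claim}

\begin{proof}
For small $\Delta$ the denominators in \eqref{lagrange} can vanish only at the center. There is no pole there, since $|P_j|\leq1$ on the real axis. The formula gives a uniform bound on $\partial\Delta$, and the maximum principle applies.
\end{proof}

\begin{thm}\label{thmiso}
Let $L_0$ be isotropic and $s>\frac12$. The limits
$$R_0^\pm(\mu)=\lim_{\eps\downarrow0}R_0(\mu\pm i\eps),\qquad\mu\in\RR\setminus\Lambda,$$
exist in $B(\Lcal^{2,s},\Lcal^{2,-s})$, and they are locally bounded and locally H\"older continuous.
\end{thm}

\begin{proof}
The symbol of $R_0(z)$ is $\sum_jP_j(r,\omega)/(\lambda_j(r)-z)$. Fix $j$ and $\mu\notin\Lambda$. We show that for $z$ near $\mu$ the $j$th term is a sum of simple poles and a bounded remainder.

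The equation $\lambda_j(r)=\mu$ has finitely many roots $r\geq0$, all simple. Center disjoint discs $\Delta_\nu$ at these roots, so small that Claim~\ref{claimproj} applies and $\lambda_j$ is injective on each. Let $\zeta_\nu$ be the inverse of $\lambda_j$ on $\Delta_\nu$. Since $\mu\notin\Lambda_\infty$, there is a disc $\Omega$ centered at $\mu$ such that, for $z\in\Omega$:
\begin{itemize}
\item $\zeta_\nu(z)$ lies in the concentric disc $\frac14\Delta_\nu$;
\item $|\lambda_j(w)-z|$ has a positive lower bound for $w\in\bigcup\partial\Delta_\nu$ and for $w\in[0,\infty)\setminus\bigcup\frac12\Delta_\nu$.
\end{itemize}
Put $B_\nu(z,\omega)=\zeta_\nu'(z)P_j(\zeta_\nu(z),\omega)$ and define $G$ by
$$\frac{P_j(r,\omega)}{\lambda_j(r)-z}=\sum_\nu\frac{B_\nu(z,\omega)}{r-\zeta_\nu(z)}+G(z,r\omega).$$
Then $G$ is holomorphic in $z\in\Omega$ and bounded uniformly in $z$, $r\geq0$ and $\omega$. For $r\notin\bigcup\frac12\Delta_\nu$ this is true term by term. For $r\in\frac12\Delta_\nu$ the other poles are harmless, and the residue theorem gives
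$$\frac{P_j(r,\omega)}{\lambda_j(r)-z}-\frac{B_\nu(z,\omega)}{r-\zeta_\nu(z)}=\frac1{2\pi i}\int_{\partial\Delta_\nu}\frac{P_j(w,\omega)\,dw}{(\lambda_j(w)-z)(w-r)} .$$

After shrinking $\Omega$, Cauchy's estimates make $G$, $B_\nu$ and $\zeta_\nu$ uniformly Lipschitz in $z$. So the multiplier $G$ is bounded and Lipschitz in $B(\Lcal^2,\Lcal^2)$. Since $\lambda_j$ is real on $\RR$, $\im\zeta_\nu$ does not vanish on $\Omega\cap\CC^\pm$, and so has a constant sign on each half-disc. By Proposition~\ref{proppole}, each pole is regular there, and hence so is $R_0(z)$.
\end{proof}

The exceptional set of \cite[Theorem 5.24]{BU} contains $\Lambda_0$, but need not contain $\Lambda_\infty$. The latter set is empty when $M_1$ is invertible. In general none of its points can be admitted.

\begin{prop}\label{propfail}
If $\mu\in\Lambda_\infty$ and $s\geq0$, then $\|R_0(\mu+i\eps)\|_{s\to-s}\geq c/\eps$ for some $c>0$ and all $\eps>0$.
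\end{prop}

\begin{proof}
Let $\lambda_j(r)\to\mu$. Fix a scalar $\phi\in C_0^\infty$ with $\|\phi\|_0=1$ and an orthonormal basis $v_a$ of $\CC^K$. Put $f_a=e^{iNx_1}\phi\,v_a$; the norms $\|f_a\|_s$ do not depend on $N$. Taking the trace of the symbol and keeping only the $j$th eigenvalue,
$$\sum_a\im(R_0(\mu+i\eps)f_a,f_a)\geq\int\frac{\eps\,|\widehat\phi(\xi)|^2\,d\xi}{(\lambda_j(|\xi+Ne_1|)-\mu)^2+\eps^2}.$$
The right side tends to $1/\eps$ as $N\to\infty$.
\end{proof}

\begin{rem}\label{remexample}
On $\CC\oplus\CC^n\oplus\CC$ take
$$M(\xi)=\begin{pmatrix}0&\xi^{T}&1\\ \xi&0&0\\1&0&1\end{pmatrix},\qquad\det(\lambda-M(\xi))=\lambda^{n-1}\big[(\lambda-1)(\lambda^2-|\xi|^2)-\lambda\big].$$
This system is isotropic, and its homogeneous part has constant rank two. The bracket equals $-1$ at $\lambda=1$. For fixed $\delta>0$ it is positive at $\lambda=1-\delta$ once $|\xi|$ is large. Hence $1\in\Lambda_\infty$, and the LAP fails at $\mu=1$. But $1$ is never an eigenvalue of $M(\xi)$, so it is not excluded in \cite[Theorem 5.24]{BU}.
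\end{rem}

\section{\textbf{THE PERTURBED DIRAC OPERATOR}}\label{secpert}

The usual Fredholm argument \cite{A} now gives \cite[Theorem 6.14]{BU}. Let $V(x)$ be a measurable Hermitian matrix function with $|V(x)|\leq C\jb x^{-\tau}$, and let $\frac12<s<\frac\tau2$. Put $U=\RR$ if $s>1$, and $U=\RR\setminus\{m,-m\}$ otherwise. Let $\Sigma$ be the set of $\mu\in U$ for which $I+VR_m^+(\mu)$ is not injective on $\Lcal^{2,s}$.

\begin{thm}
For $\mu\in U\setminus\Sigma$ the limits $\lim_{\eps\downarrow0}(H_m+V-\mu\mp i\eps)^{-1}$ exist in $B(\Lcal^{2,s},\Hcal^{1,-s})$, and they are locally H\"older continuous.
\end{thm}

\begin{proof}
The map $V:\Hcal^{1,-s}\to\Lcal^{2,s}$ is compact by Rellich's selection theorem. By Theorem~\ref{thmdirac} and the Fredholm alternative, $I+VR_m^+(\mu)$ is invertible. So is its adjoint $I+R_m^-(\mu)V$, and hence so is $I+VR_m^-(\mu)$. By continuity, $I+VR_m(z)$ is invertible for $z$ near $\mu$, and $(H_m+V-z)^{-1}=R_m(z)(I+VR_m(z))^{-1}$.
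\end{proof}

\section{\textbf{GLOBAL SPACETIME ESTIMATES}}\label{secspacetime}

\begin{thm}
Let $u(t)=e^{-itL_0}u_0$ with $u_0\in\Lcal^2$. Then
$$\int_\RR\int_{\RR^n}\jb x^{-2s}|u(x,t)|^2\,dx\,dt\leq C\|u_0\|_0^2$$
in each of the following cases:
\begin{enumerate}
\item $L_0$ is homogeneous and strongly propagative, $s>\frac12$, and $\Pcal u_0=0$;
\item $L_0=H_m$ and $s>1$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $W=\jb x^{-s}$ and $A_\lambda=\Pcal^\perp\,\eps\big((L_0-\lambda)^2+\eps^2\big)^{-1}$. In the second case $\Pcal=0$. The nonnegative operator $A_\lambda$ is the imaginary part of $\Pcal^\perp R_0(\lambda+i\eps)$. So Theorems~\ref{thmhom} and~\ref{thmdirac} give $\|WA_\lambda^{1/2}\|^2=\|WA_\lambda W\|\leq C_0$, uniformly in $\lambda$ and $\eps$. Since $\int e^{i\lambda t-\eps|t|}u(t)\,dt=2A_\lambda u_0$, Plancherel's theorem in $t$ yields
$$\int e^{-2\eps|t|}\|Wu(t)\|_0^2\,dt=\frac2\pi\int\|WA_\lambda u_0\|_0^2\,d\lambda\leq\frac{2C_0}\pi\int(A_\lambda u_0,u_0)\,d\lambda=2C_0\|u_0\|_0^2 .$$
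Let $\eps\downarrow0$.
\end{proof}

\begin{rem}
This contains Theorems 7.1, 7.3, 8.1 and 8.5 of \cite{BU}. It needs neither the projection of the solution used in Theorem 8.1 nor the support condition on $\widehat{u_0}$ in Theorem 8.5.
\end{rem}

\end{document}
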